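\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\def\PP{{\mathbb P}}
\def\CC{{\mathbb C}}
\def\QQ{{\mathbb Q}}
\def\cO{{\mathcal O}}
\def\cE{{\mathcal E}}
\def\cD{{\mathcal D}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title{Threefolds of order one in Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A family of linear subspaces of $\PP^n$ has order one if exactly one member
passes through a general point. We classify these families in codimension three,
for every $n$. The case $n=4$ is the classical problem of first order congruences
of lines in $\PP^4$.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{congruence of codimension $q$} is an irreducible $q$-dimensional family
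of linear subspaces of codimension $q$ in $\PP^n$. Its \emph{order} is the number
of members through a general point. Kummer \cite{Kummer} described the
congruences of lines of order one in $\PP^3$ in 1866, and Ran \cite{Ran} settled
the case $q=2$ for all $n$.

The next case, that of lines in $\PP^4$, was taken up by Marletta \cite{Marletta}
in 1909. De Poi revisited and extended this work by studying the fundamental
locus, which consists of the points lying on infinitely many lines. He treated
congruences with a fundamental curve \cite{DP1}, congruences formed by all the
trisecants of an irreducible surface \cite{DP2}, and congruences with a
generically non-reduced fundamental surface \cite{DP3}. Bastianelli, Cortini and
De Poi \cite{BCD} described the case of three fundamental surfaces, for use in
the study of irrationality of hypersurfaces, and recorded that the classification
in $\PP^4$ was still incomplete. Congruences of lines with smooth fundamental
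scheme were studied in all dimensions by Peskine \cite{Peskine}.

We solve the problem for $q=3$ and all $n\geq4$, with no hypothesis on
singularities or on the fundamental locus. A congruence of order one and
codimension three has one of the following descriptions:
\begin{itemize}
\item It consists of one pencil in each member of a congruence of order one and
codimension two.
\item It is obtained by an explicit rule from a pencil of hyperplanes, of
quadrics, or of cubics that are double along a subspace of codimension two.
\item It is obtained by an explicit rule from a del Pezzo surface lying in a
del Pezzo threefold, a quadric, $\PP^3$, $\PP(1,1,1,2)$ or $\PP(1,1,2,3)$.
\end{itemize}
It follows that outside three elementary series the class of the congruence is at
most $17$, and this value occurs. We also prove a boundedness theorem for
arbitrary $q$.

Instead of the fundamental locus we study the parameter space. Order one forces
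its adjoint divisor to be negative on a covering family of curves, so adjunction
theory applies. Here we use known methods: minimal models of threefolds with a
mobile linear system, as in Alexeev \cite{Alexeev} and Mella \cite{Mella}, and
the description of Fano threefolds of index greater than one through their
surface sections, due to Campana--Flenner \cite{CF} and Sano \cite{Sano}. The
device of restricting a discrepancy formula to a surface, in order to limit the
exceptional divisors of an order one family, appears in the work of Borisov and
Viaclovsky on the six-dimensional quadric \cite[Theorem 4.2]{BV}. Our
contribution is to determine which minimal models carry a congruence of order
one, and to recover the congruence from the model.

Section \ref{statements} contains the constructions and the precise statements.
Section \ref{prelim} sets up the parameter space and its minimal model, and the
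theorems are proved in Section \ref{proofs}.

\section{Statement of the results}\label{statements}

We work over $\CC$ and write $\PP^n=\PP(V)$. A congruence $B$ of codimension
$q<n$ is regarded as a closed subvariety of the Grassmannian, in its Pl\"ucker
embedding. If $B$ has order one, sending a point to the member through it gives a
rational map $\PP^n\dashrightarrow B$. Let $\delta$ be the degree of the forms
without common factor that define this map. The \emph{class} of $B$ is
$p=\delta-1$. For lines in $\PP^4$ this is the usual notion:
$[B]=\sigma_3+p\,\sigma_{2,1}$.

We use the classification of Kummer and Ran in the following form. A short proof
is included in Section \ref{prelim}.

\begin{proposition}\label{ran}
A congruence of order one and codimension two either consists of one pencil in
each member of a pencil of hyperplanes, or is the closure of a family
$\{x \mid M(y)x=0\}$, $y\in\PP^2$, where $M$ is a $2\times(n+1)$ matrix of linear
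forms.
\end{proposition}

Here are four constructions in codimension three. In each of them we describe the
general member, and $B$ is the closure of the resulting family.

\smallskip
\noindent{\bf Type (a).} Take a congruence $\{\Lambda_t\}$ of order one and
codimension two. Choose a subspace $W_t$ of codimension two in $\Lambda_t$,
depending rationally on $t$. The members of $B$ are the hyperplanes of
$\Lambda_t$ that contain $W_t$.

\smallskip
\noindent{\bf Type (b).} Take a pencil of hyperplanes $Z_t$. In $Z_t$ choose a
congruence as in Proposition \ref{ran}, depending rationally on $t$, and let $B$
be the union of these congruences.

\smallskip
\noindent{\bf Type (c).} Take a pencil of quadrics $Z_t$ with irreducible general
member. Choose a linear space $M_t\subset Z_t$ of codimension three in $\PP^n$,
depending rationally on $t$ and not contained in the singular locus of $Z_t$. The
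members of $B$ are the fibers of the projections $Z_t\dashrightarrow\PP^2$ from
$M_t$.

\smallskip
\noindent{\bf Type (d).} Take a pencil of cubics
\begin{equation}\label{cubic}
u_0^2w_0+u_0u_1w_1+u_1^2w_2=0,\qquad w_i=w_i'+tw_i'',
\end{equation}
where $u_i,w_i',w_i''$ are linear forms, and regard $t$ as a rational function on
$\PP^n$. Assume that $t$, $y_1=w_0/u_1$ and $y_2=-w_2/u_0$ are algebraically
independent. The members of $B$ are the fibers of $(t,y_1,y_2)$, namely
\begin{equation}\label{cubicmembers}
w_0=y_1u_1,\qquad w_1=y_2u_1-y_1u_0,\qquad w_2=-y_2u_0.
\end{equation}

\smallskip
In all four cases a general point visibly lies on exactly one member.

The fifth construction starts from a normal projective threefold $Y$, a line
bundle $L$, a section $s$ of $L$ with integral zero scheme $S$, and a birational
map $h\colon S\dashrightarrow\PP^2$. We say that $h$ has \emph{multiplicity $0$}
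if it is a morphism. It has \emph{multiplicity $m\geq1$} if it has a single point
of indeterminacy $o$, this point is smooth on $S$, blowing it up resolves $h$,
and the net defining $h$ has multiplicity $m$ at $o$.

\begin{proposition}\label{construction}
Suppose that $h$ has multiplicity $m\geq0$. For $3\leq j\leq n$ let
$(g_{0j},g_{1j},g_{2j})$ be a triple of sections of $L$ whose restriction to $S$
either is zero or defines $h$. Assume that not all the restrictions are zero.
Then the subspaces
\begin{equation}\label{members}
s(y)\,x_i+\sum_{j=3}^n g_{ij}(y)\,x_j=0\quad(i=0,1,2),\qquad y\in Y\setminus S,
\end{equation}
are dense in a congruence of order one.
\end{proposition}

\begin{proof}
If $m>0$, all the $g_{ij}$ vanish at $o$. We blow up $o$, replace $S$ by its
strict transform and subtract the exceptional divisor from $L$. Thus we may
assume that $h$ is a morphism. Define $F$ by the exact sequence
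\begin{equation}\label{kernel}
0\to F^*\to\cO_Y^3\to h^*\cO(1)\to0 .
\end{equation}
It is locally free of rank three. Indeed, where $h=(1:h_1:h_2)$, its sections are
the triples $(z_0,z_1,z_2)$ of rational functions for which
$$
sz_0,\qquad z_1-h_1z_0,\qquad z_2-h_2z_0
$$
are regular; here $h_1,h_2$ are extended locally to $Y$. The left hand sides of
\eqref{members}, divided by $s$, therefore form a section $\sigma_x$ of $F$.
These sections generate $F$ on an open set $Y^\circ$ that contains $Y\setminus S$
and meets $S$.

Consider the scheme $\{(y,x)\mid\sigma_x(y)=0\}$, which is projective over
$\PP^n$. Its fiber over a general point $x$ of the plane $x_3=\dots=x_n=0$ is the
reduced point $h^{-1}(x)\in Y^\circ$. So its projection to $\PP^n$ is a closed
immersion over a neighborhood of $x$. Its part over $Y^\circ$ is a
$\PP^{n-3}$-bundle, of dimension $n$, which must then map birationally to
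$\PP^n$.
\end{proof}

\noindent{\bf Type (e).} These are the congruences \eqref{members} for which $S$
has at most Du Val singularities and $(Y,L,m)$ appears in the following table. In
each case $S$ is a del Pezzo surface.
$$
\begin{array}{l|c|c|l}
Y & L & K_S^2 & m\\ \hline
\text{a del Pezzo threefold} & -\frac12K_Y & \geq5 & 0\\
\text{a quadric in }\PP^4 & \cO(2) & 4 & 0,\,1\\
\PP^3 & \cO(3) & 3 & 0,\,1,\,2\\
\PP(1,1,1,2) & \cO(4) & 2 & 0,\,1\\
\PP(1,1,2,3) & \cO(6) & 1 & 0
\end{array}
$$
The quadric may be singular. In the first row $Y$ has canonical Gorenstein
singularities and $-K_Y\sim2L$ with $L$ ample; see \cite{Fujita} for these
varieties.

Our main theorem says that there are no further examples.

\begin{theorem}\label{main}
Let $n\geq4$. The congruences of order one and codimension three in $\PP^n$ are
exactly those of types {\rm(a)--(e)}.
\end{theorem}

\begin{remark}
The data of type (e) are easy to write down. Let $S$ be a smooth blowup of the
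plane, with line class $\lambda$ and exceptional curves $\epsilon_i$. For
$m=0,1,2$ one can define $h$ by the curves with multiplicity $m$ at a general
point $o$ in the class $H'=\lambda$, $2\lambda-\epsilon_1-\epsilon_2$,
$3\lambda-\epsilon_1-\dots-\epsilon_4$, respectively. Since $H^1(Y,\cO_Y)=0$, the
admissible triples, taken modulo $s$, correspond to the sections of $L|_S-H'$.
The five types overlap, and a congruence may have several presentations.
\end{remark}

Types (a), (b) and (c) involve arbitrary rational functions. They account for all
congruences of large class.

\begin{theorem}\label{class}
A congruence of order one and codimension three that is not of type {\rm(a)},
{\rm(b)} or {\rm(c)} has class at most $17$. For every $n\geq4$ there are such
congruences in $\PP^n$ of classes $8$, $11$ and $17$.
\end{theorem}

A weaker form of this dichotomy holds in every codimension.

\begin{theorem}\label{bounded}
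For every $q$ there is a constant $c(q)$, independent of $n$, with the following
property. Every congruence $B$ of order one and codimension $q$ admits a dominant
rational map $B\dashrightarrow T$, with $\dim T<q$, whose general fiber is
irreducible, has Pl\"ucker degree at most $c(q)$, and sweeps out a subvariety of
$\PP^n$ of degree at most $c(q)$.
\end{theorem}

\section{Preliminary results on the geometry of $B$}\label{prelim}

Let $B$ have order one and codimension $q$, and let $X\to B$ be a projective
resolution of singularities. On $X$ we have the tautological sequence
$$
0\to\cE\to V\otimes\cO_X\to F\to0,\qquad \operatorname{rk}F=q.
$$
Put $D=\det F$. The Pl\"ucker system $\cD\subset|D|$, given by $\Lambda^qV$, has
no base points and defines a birational morphism. Let
$\pi\colon U=\PP(\cE)\to X$ be the universal family, $\varphi\colon U\to\PP^n$
the natural birational morphism, and $H=\varphi^*\cO(1)$. The variety $X$ is
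rational, since it is birational to a general $\PP^q\subset\PP^n$. Define
$$
a=\min\{t \mid K_X+tD\text{ is pseudoeffective}\}.
$$
This is the Fujita invariant of $(X,D)$. It does not depend on the resolution.

\begin{lemma}\label{adjoint}
We have $a>1$.
\end{lemma}

\begin{proof}
By Zariski's Main Theorem, $\varphi$ is an isomorphism over the complement of a
set of codimension at least two. A general line avoids this set, so it lifts to a
curve $\ell\subset U$ with $K_U\cdot\ell=-(n+1)$. Since
$K_U=-(n+1-q)H+\pi^*(K_X+D)$, we get $(K_X+D)\cdot\pi_*\ell=-q$. The curves
$\pi(\ell)$ cover $X$, so $K_X+tD$ is not pseudoeffective for $t\leq1$.
\end{proof}

Note that $\delta=D\cdot\pi_*\ell$. Also, let $\Sigma$ be a general fiber, of
dimension $r$, of a fibration of $X$. Then $\varphi$ maps $\pi^{-1}(\Sigma)$
birationally onto a variety of degree
\begin{equation}\label{sweep}
c_r(F)\cdot\Sigma\leq D^r\cdot\Sigma .
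\end{equation}
The inequality holds because $D^r-c_r(F)$ is the pullback of a nonnegative
combination of Schubert classes, by Pieri's formula.

\begin{lemma}\label{section}
Let $q=2$ or $3$, let $e_0,\dots,e_n$ be a general basis of $V$, and let
$\Pi\subset\PP^n$ be spanned by $e_0,\dots,e_{q-1}$. The divisor $S\in\cD$ of
$s=e_0\wedge\dots\wedge e_{q-1}$ is smooth and irreducible, and $\pi$ identifies
it with $\varphi^{-1}(\Pi)$. The resulting morphism $h\colon S\to\Pi$ is
birational, and both $H$ and $D-H$ are globally generated on $S$. If $q=3$, the
members of $B$ over $X\setminus S$ are given by \eqref{members}, for triples of
sections of $D$ as in Proposition \ref{construction}.
\end{lemma}

\begin{proof}
By Kleiman's transversality theorem, $S$ is smooth and the map $\cO^q\to F$ has
corank exactly one along $S$, because corank two occurs in codimension four.
Hence $S\cong\varphi^{-1}(\Pi)$. This is irreducible by Bertini's theorem, and it
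is birational to $\Pi$. The kernel of $\cO_S^q\to F|_S$ is $\cO_S(-H)$. The
cokernel is therefore $\cO_S(D-H)$, and it is globally generated because $F$ is.

For $q=3$, Cramer's rule gives $se_j=\sum_{i=0}^2g_{ij}e_i$ in $F(D)$, where the
$g_{ij}$ are Pl\"ucker coordinates up to sign. This yields \eqref{members}. Along
$S$ each triple lies in the kernel $\cO_S(-H)$, so it is zero or defines $h$.
Some triple is nonzero on $S$, since $V$ generates $F$.
\end{proof}

\begin{lemma}\label{lines}
Suppose that $B$ has a dominant rational map to a variety of dimension $q-1$
whose general fiber is a line. Then $B$ consists of one pencil in each member of
a congruence of order one and codimension $q-1$.
\end{lemma}

\begin{proof}
A line in the Grassmannian is a pencil of hyperplanes in a subspace $\Lambda_t$
of codimension $q-1$, and this pencil covers $\Lambda_t$. Since $B$ has order
one, a general point lies on $\Lambda_t$ for exactly one $t$.
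\end{proof}

\begin{proof}[Proof of Proposition \ref{ran}]
Here $S\cong\PP^1$ and $H^1(X,\cO_X)=0$, so $h^0(D)=D^2+2$. Thus $|D|$ maps $X$
birationally onto a surface of minimal degree, through which $X\to B$ factors. If
this surface is a plane or a scroll, Lemma \ref{lines} applies. Otherwise it is
the Veronese surface, and we may take $X=\PP^2$, with $c_1(F)=2$ and $c_2(F)=1$.
A general section presents $F$ as a nonsplit extension of $I_y(2)$ by $\cO$,
where $y$ is a point. This extension is unique up to scale, so
$F\cong\cO(1)^2$.
\end{proof}

We next pass to a minimal model.

\begin{proposition}\label{model}
For a suitable resolution $X$ there are a birational morphism
$\mu\colon X\to X'$ and a fibration $f\colon X'\to T$ with $\dim T<q$, with the
following properties. The variety $X'$ is projective, $\QQ$-factorial and
terminal. If $D'=\mu_*D$, then $K_{X'}+aD'$ is $\mathbb R$-linearly trivial on
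the general fiber of $f$, and
\begin{equation}\label{discrepancy}
K_X+aD=\mu^*(K_{X'}+aD')+N,
\end{equation}
where $N$ is effective and its support is the whole exceptional locus of $\mu$.
The same holds for every higher resolution.
\end{proposition}

\begin{proof}
Choose an integer $\nu\geq4a$ and general $D_1,\dots,D_\nu\in\cD$, and put
$\Delta=\frac a\nu\sum D_i$. The pair $(X,\Delta)$ is klt, $\Delta$ is big, and
$K_X+\Delta$ is pseudoeffective but not big. By
\cite[Theorem 1.2 and Corollary 3.9.2]{BCHM}, such a pair has a $\QQ$-factorial
log terminal model $X'$ on which the log canonical divisor is semiample. Let $f$
be the associated fibration, and replace $X$ by a resolution of
$X\dashrightarrow X'$.

The divisors contracted by the original map have positive coefficient in $N$, by
the definition of a log terminal model. So do the new exceptional divisors,
because the original $X$ is smooth and $D$ is pulled back from it. The
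exceptional locus is a union of divisors, since $X'$ is $\QQ$-factorial. Finally,
take $D$ to be a general member of $\cD$. Then $J=\mu^*D'-D$ is effective and
\begin{equation}\label{terminal}
K_X=\mu^*K_{X'}+aJ+N.
\end{equation}
Hence $X'$ is terminal.
\end{proof}

Write $\cD'=\mu_*\cD$. Away from the base locus of $\cD'$ the map
$X'\dashrightarrow B$ is a morphism, so $\cE$ and $F$ are defined there. For the
next lemma compare \cite{Alexeev,Mella}.

\begin{lemma}\label{base}
Let $q=3$. The base locus of $\cD'$ consists of finitely many smooth points of
$X'$, so $D'$ is a nef and big Cartier divisor. The surface $S'=\mu(S)$ is smooth
and lies in the smooth locus of $X'$.
\end{lemma}

\begin{proof}
By \eqref{terminal} and Lemma \ref{adjoint}, the discrepancy of every exceptional
divisor over $X'$ is larger than the order of $\cD'$ along it. A terminal
threefold has isolated singularities, so blowing up a curve gives a divisor of
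discrepancy $1$. Hence $\cD'$ has no base curve.

Over a singular point of index $r$ there is a divisor of discrepancy $1/r$
\cite{Kawamata2,Markushevich}, and $rD'$ is Cartier near that point
\cite[Corollary 5.2]{Kawamata1}. If the point were a base point, $\cD'$ would
have order at least $1/r$ along this divisor. So all base points are smooth.
Blowing one up gives discrepancy $2$, so $\cD'$ has multiplicity one there.

Decomposable vectors span $\Lambda^3V$. Consequently $S'$ avoids the singular
points of $X'$ and has multiplicity one at the base points. Elsewhere it is
smooth by Kleiman's theorem, as in Lemma \ref{section}.
\end{proof}

The last lemma is a special case of a result of Sierra and Ugaglia \cite{SU}.

\begin{lemma}\label{plane}
A globally generated bundle $F$ of rank three on $\PP^2$ with $c_1=2$ and
$c_2=2$, $3$ or $4$ is, respectively, the cokernel of an injective map
$$
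\cO(-1)\to\cO(1)\oplus\cO^3,\qquad \cO(-1)^2\to\cO^5,\qquad \cO(-2)\to\cO^4 .
$$
\end{lemma}

\begin{proof}
Two general sections give $0\to\cO^2\to F\to I_\Gamma(2)\to0$, where $\Gamma$
consists of $c_2$ points and is cut out by conics. Thus $\Gamma$ is a pair of
points, three non-collinear points, or the intersection of two conics. The
standard resolution of $I_\Gamma(2)$ lifts to $F$, because line bundles on
$\PP^2$ have no first cohomology.
\end{proof}

\section{Proof of the main theorems}\label{proofs}

We keep the notation of Proposition \ref{model}. Until the proof of Theorem
\ref{bounded} we assume $q=3$.

\begin{theorem}\label{fibered}
If $\dim T>0$, then $B$ is of type {\rm(a)}, {\rm(b)}, {\rm(c)} or {\rm(d)}.
\end{theorem}

\begin{proof}
By Lemma \ref{base}, a general fiber $\Sigma$ of $f$ is smooth and avoids the
singular points and the base points. We write $D$ for $D'|_\Sigma$, so that
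$-K_\Sigma\equiv aD$ is nef and big. If $\Sigma$ is a curve, then
$\deg D=2/a<2$. Hence $\deg D=1$, and $B$ is of type (a) by Lemma \ref{lines}.

Suppose that $\Sigma$ is a surface. Then $T=\PP^1$, since $X$ is rational. The
map $\PP^n\dashrightarrow T$ is given by a pencil of hypersurfaces $Z_t$. The
general one is irreducible, of degree $d=c_2(F|_\Sigma)\leq D^2$ by
\eqref{sweep}. If $d=1$ we are in type (b), so assume $d\geq2$. Then $F|_\Sigma$
has no quotient $\cO$, as such a quotient would confine $Z_t$ to a hyperplane.
Since $a>1$, the surface $\Sigma$ has no $(-1)$-curve. So either $\Sigma$ is
$\PP^1\times\PP^1$ or $\mathbb F_2$ and $D^2=d=2$, or
$(\Sigma,D)=(\PP^2,\cO(2))$ and $2\leq d\leq4$.

In the first case $\cE^*|_\Sigma$ is globally generated with $c_2=D^2-d=0$. Hence
$n-3$ general sections are everywhere independent. The quotient by them is
$\cO(D)$, and the extension splits because $H^1(\Sigma,-D)=0$. So the members
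parametrized by $\Sigma$ share a subspace of codimension four. Thus $Z_t$ is a
cone over a quadric surface, and these members are its generators. By Tsen's
theorem we can choose, rationally in $t$, a generator $M_t$ over a smooth point
of that surface. The general fibers of the projection from $M_t$ are generators,
so $B$ is of type (c).

In the second case we use the presentations of Lemma \ref{plane}.

\smallskip
\emph{The case $d=2$.} The three linear forms in the presentation are
independent, since there is no quotient $\cO$. Therefore
$F|_\Sigma\cong\cO(1)\oplus T_{\PP^2}(-1)$. The induced map
$u\colon V\to H^0(T_{\PP^2}(-1))=\CC^3$ is onto. Let $M_t$ be its projectivized
kernel. The subbundle $\cO(1)$ is unique, so $M_t$ depends rationally on $t$.
Every section of $\cO(1)$ has a zero, so $M_t\subset Z_t$. A section $v$ with
$u(v)\neq0$ can vanish only at $[u(v)]$. Hence the map
$Z_t\dashrightarrow\Sigma$ is the projection from $M_t$. It is dominant, so $Z_t$
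is not singular along $M_t$, and $B$ is of type (c).

\smallskip
\emph{The case $d=3$.} The presentation is a linear map
$\CC^2\otimes\CC^3\to\CC^5=H^0(F|_\Sigma)$. It is onto because there is no
quotient $\cO$, and it kills no tensor of rank one because $F$ is locally free.
So its kernel is spanned by a tensor of rank two, and the map is unique up to
coordinates. We may thus assume that the sections vanishing at $(y_0:y_1:y_2)$
are
$$
(u_0,u_1,w_0,w_1,w_2)
=(\xi_0y_0,\ \xi_1y_0,\ \xi_1y_1,\ \xi_1y_2-\xi_0y_1,\ -\xi_0y_2),
\qquad \xi\in\CC^2.
$$
They fill the cubic $u_0^2w_0+u_0u_1w_1+u_1^2w_2=0$. Pull these five coordinates
back to $V$. The cubic becomes the equation of $Z_t$, and the members in $Z_t$
are given by \eqref{cubicmembers}. Equivalently, they are the spaces
$w_0=w_1=w_2=0$ arising from the different ways of writing the equation of $Z_t$
in this form.

Since $Z_t$ is irreducible, $u_0$ and $u_1$ are independent on $V$. The space
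$u_0=u_1=0$ lies in the singular locus of $Z_t$. By Bertini's theorem it is a
component of the base locus of the pencil, so it does not depend on $t$. The
pencil therefore has the form \eqref{cubic}, and $B$ is of type (d).

\smallskip
\emph{The case $d=4$.} The map $V\to H^0(F|_\Sigma)=\CC^4$ is onto. Let $W_t$ be
its kernel. Then $Z_t$ is the cone with vertex $\PP(W_t)$ over a quartic surface,
which is the birational image of $\PP^2$ under a system of conics. This surface
has only finitely many points of multiplicity at least three. Indeed, a curve of
such points would be a line, and the planes through it would cut out a covering
family of lines. This is impossible, because a general member of any covering
family of curves on the surface has even degree.

Let $P_t=P+tQ$ be the equation of $Z_t$, and let $v=v(t)\in W_t$ be a local
holomorphic section. Differentiating $\partial_vP_t=0$ in $t$ gives
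$\partial_{v'}P_t+\partial_vQ=0$. Applying $\partial_v$ gives $\partial_v^2Q=0$.
Hence $\partial_v^2P_\tau=0$ for every $\tau$, which says that $v$ has
multiplicity at least three on $Z_\tau$. Fix a general $\tau$. The union of the
general $W_t$ is irreducible, and its image in $V/W_\tau$ lies in a finite union
of lines. So all these $W_t$ lie in one subspace $W\subset V$ of codimension
three.

A member of $B$ in $Z_t$ contains $\PP(W_t)$ as a hyperplane. It therefore lies
in a subspace of codimension two containing $\PP(W)$. These subspaces form a
congruence of order one. In a general one of them the members of $B$ form a
family of hyperplanes of order one, that is, a pencil. So $B$ is of type (a).
\end{proof}

Now let $T$ be a point, so that $-K_{X'}\equiv aD'$. Put $\kappa=1/(a-1)$. Then
$-K_{S'}$ is nef and big, and $D'|_{S'}\equiv-\kappa K_{S'}$. Let $e=K_{S'}^2$.
The morphism $S\to S'$ is a sequence of point blowups, and we denote by $E_i$ the
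total transforms of their exceptional curves. Omitting pullbacks, we write
$$
K_S=K_{S'}+\sum E_i,\qquad D|_S=D'|_{S'}-\sum b_iE_i,\qquad H=H'-\sum m_iE_i .
$$
The following inequalities are responsible for the table.

\begin{lemma}\label{numerics}
We have $0\leq m_i\leq b_i<\kappa$, and
\begin{gather}
\delta=3\kappa+\sum(\kappa-b_i)m_i,\label{delta}\\
\sum\bigl(b_i^2+2(\kappa-b_i)m_i\bigr)\leq e\kappa^2-6\kappa+1.\label{budget}
\end{gather}
\end{lemma}

\begin{proof}
The classes $H$ and $D-H$ are nef on $S$ by Lemma \ref{section}. This gives
$0\leq m_i\leq b_i$. It also shows that $m_i$ and $b_i$ do not increase when we
pass to an infinitely near point. Restricting \eqref{discrepancy} to $S$ gives
$$
N|_S\equiv K_S+\kappa^{-1}D|_S\equiv\sum(1-b_i/\kappa)E_i .
$$
The image of the effective divisor $N|_S$ in $S'$ is numerically trivial, hence
zero. By negative definiteness, $N|_S$ is equal to the right hand side as a
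divisor. Every contracted curve lies in the support of $N$. So $b_i<\kappa$ for
the points of $S'$, and therefore for all $i$.

From $K_S\cdot H=-3$ we get $-K_{S'}\cdot H'=3+\sum m_i$. Since
$\delta=D|_S\cdot H$, this gives \eqref{delta}. Finally,
$$
0\leq(D|_S-H)^2=e\kappa^2-\sum b_i^2-2\delta+1,
$$
which is \eqref{budget}.
\end{proof}

Write $\kappa=k/j$ in lowest terms. The next argument follows \cite{CF,Sano}.

\begin{lemma}\label{ring}
There is a Weil divisor $A$ on $X'$ with $D'\sim kA$ and
$-K_{S'}\sim jA|_{S'}$. The rings
$$
R=\bigoplus_{i\geq0}H^0(X',iA),\qquad
\bar R=\bigoplus_{i\geq0}H^0(S',iA|_{S'})
$$
satisfy $R/(s)=\bar R$, where $s\in R_k$ is the equation of $S'$.
\end{lemma}

\begin{proof}
Let $M$ be a Weil divisor with $M\equiv cD'$. Then $H^1(X',M)=0$. For $c\geq0$
this is the Kawamata--Viehweg theorem, and for $c<0$ it follows from the same
theorem by Serre duality, as $\cO(M)$ is Cohen--Macaulay
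\cite[Theorem 2.70 and Corollary 5.25]{KM}. Since $S'$ lies in the smooth locus,
it follows that $H^0(X',M)\to H^0(S',M|_{S'})$ is onto for every such $M$.

We have $-(K_{X'}+D')\equiv(j/k)D'$. So some integral combination $A$ of $K_{X'}$
and $D'$ satisfies $kA\equiv D'$. The surface $S'$ is rational, so numerical and
linear equivalence agree on it. In particular $D'-kA$ is trivial on $S'$. It
therefore has a nonzero section on $X'$, and being numerically trivial it is
linearly trivial. The remaining assertions follow.
\end{proof}

\begin{theorem}\label{rigid}
If $T$ is a point, then $B$ is of type {\rm(a)}, or it is of type {\rm(e)} and
$\delta\leq18$.
\end{theorem}

\begin{proof}
Assume that $B$ is not of type (a). The surface
$\bar S=\operatorname{Proj}\bar R$ is the anticanonical model of $S'$, and it has
at most Du Val singularities. The ring $\bar R$ is known
\cite[Theorem 4.4]{HW}. If $j>1$, then $j=3$ and $\bar R$ is the coordinate ring
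of $\PP^2$, or $j=2$ and it is the coordinate ring of a quadric. If $j=1$ and
$e\geq4$, it is generated by $e+1$ elements of degree one, with quadratic
relations. If $j=1$ and $e=3,2,1$, it is the coordinate ring of a hypersurface of
degree $w=3,4,6$ in $\PP^3$, $\PP(1,1,1,2)$, $\PP(1,1,2,3)$, respectively.

By Lemma \ref{ring}, $R$ is generated by $s$ and by lifts $z$ of the generators
of $\bar R$. Since $s$ is not a zero divisor, the relations of $R$ are generated
by lifts $P_i(z)+s\,l_i$ of the relations $P_i$ of $\bar R$. Suppose that all the
$l_i$ vanish, so that $R=\bar R[s]$. The Pl\"ucker coordinates lie in
$R_k=\bar R_k\oplus\CC s$. Hence the general fiber of
$\operatorname{Proj}R\dashrightarrow\bar S$ is a line in $B$, and Lemma
\ref{lines} contradicts our assumption. So some $l_i$ is nonzero, and $\bar R$
has a generating relation of degree at least $k$.

This excludes $j=3$. If $j=2$, then $k$ is odd and at most $2$, so
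$\kappa=\frac12$. Lemma \ref{numerics} then gives $\delta=\frac32$, which is
absurd. Thus $j=1$ and $\kappa=k$.

If $k=1$, Lemma \ref{numerics} shows that all $b_i$ and $m_i$ vanish and that
$e\geq5$. Suppose $k\geq2$ and $e\geq4$. Then $k=2$ and $s$ is a quadratic form
in $z$. So $\operatorname{Proj}R$ is a nondegenerate threefold of degree
$A^3=e/2$ in $\PP^e$. Hence $e/2\geq e-2$, so $e=4$ and the threefold is a
quadric. If $k\geq2$ and $e\leq3$, we have $k\leq w$. The right hand side of
\eqref{budget} is nonnegative, which leaves the following cases with $k\geq2$:
$$
\begin{array}{c|cccccc}
(e,k)&(4,2)&(3,2)&(3,3)&(2,3)&(2,4)&(1,6)\\ \hline
ek^2-6k+1&5&1&10&1&9&1
\end{array}
$$

We now bound $m=\sum m_i$. A term of \eqref{budget} with $m_i\geq1$ is at least
$(b_i-1)^2+2k-1$. A term with $m_i\geq2$ requires $k\geq3$ and is at least
$(b_i-2)^2+4k-4$. Consequently $m=0$ in the cases $(3,2)$, $(2,3)$ and $(1,6)$,
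while $m\leq1$ in the cases $(4,2)$ and $(2,4)$, and $m\leq2$ in the case
$(3,3)$. By \eqref{delta}, we get $\delta\leq3k+(k-1)m\leq18$.

We claim that at most one $m_i$ is nonzero. Otherwise $(e,k)=(3,3)$, two points
have $b_i=m_i=1$, and all other $b_i$ vanish. Then $D|_S-H$ is the pullback of
$C=-3K_{S'}-H'$. This class is globally generated, with $C^2=0$ and
$-K_{S'}\cdot C=4$. So $C\equiv2G$, where $G$ is a fiber of a conic bundle on
$S'$. By Riemann--Roch, $-K_{S'}-G$ is effective. But
$$
H'\cdot(-K_{S'}-G)=(3K_{S'}+2G)\cdot(K_{S'}+G)=9-6-4=-1,
$$
although $H'$ is nef. This proves the claim.

Thus $h$ is either a morphism on $S'$, or is resolved by blowing up a single
point $o\in S'$. In the latter case $o$ is a base point of $\cD'$, because
$b_i\geq m_i$. A curve contracted by $S'\to\bar S$ has degree zero against $D'$,
so it avoids the finite base locus of $\cD'$. Its strict transform on $S$ has
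degree zero against $D$, and hence against $H$. It follows that $h$ descends to a
birational map $\bar S\dashrightarrow\PP^2$ of multiplicity $m$.

By Lemma \ref{section}, $B$ is given by \eqref{members}, with $s$ and the
$g_{ij}$ in $R_k$. If $k=1$ or $(e,k)=(4,2)$, we take $Y=\operatorname{Proj}R$
and obtain the first two rows of the table. For the first row, note that
$X'\to Y$ is crepant, so $Y$ is canonical and $-K_Y\sim2L$.

In the other cases $2k>w$. So the single relation of $R$ has the form
$P(z)+s\,l(z)$, where $l\neq0$ has degree $w-k$. Eliminating $s$ shows that $X$
is birational to the weighted projective space $Y$ with coordinates $z$.
Multiplication by $l$ carries $R_k$ into the forms of degree $w$ on $Y$, and
carries $s$ to $-P$. It does not change the subspaces \eqref{members}. Nor does
it change the map defined by a triple on $\bar S=\{P=0\}$, because $l$ is not
identically zero there. We obtain the last three rows of the table.
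\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorems \ref{fibered} and \ref{rigid} show that every congruence of order one
and codimension three is on the list. The converse was shown in Section
\ref{statements}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
In view of Theorems \ref{fibered} and \ref{rigid}, the bound only has to be
checked for type (d). The three equations \eqref{cubicmembers} are bilinear in
$x$ and in $y=(1:t:y_1:y_2)$. By Cramer's rule, $y$ is given by cubic forms in
$x$, and the Pl\"ucker coordinates are cubic forms in $y$. So $\delta\leq9$.

Next we show that $a\geq\frac32$ for types (a)--(d). If $B$ is covered by lines,
these give free rational curves $C\subset X$ with $-K_X\cdot C\geq2$ and
$D\cdot C=1$, so $a\geq2$. In the remaining cases the members in $Z_t$ are
parametrized birationally by a plane, and the Pl\"ucker coordinates have degree
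at most two in the parameters. For type (b) this is Proposition \ref{ran}. For
type (d) it is seen from \eqref{cubicmembers}, where the parameters multiply only
$u_0$ and $u_1$. For type (c), write $M_t=\{u=0\}$ and $Z_t=\{\sum u_iv_i=0\}$,
and use the equations $u_1=y_1u_0$, $u_2=y_2u_0$, $v_0+y_1v_1+y_2v_2=0$. Choose
$X$ so that $t$ is a morphism. General lines in these planes give a covering
family of curves with $-K_X\cdot C\geq3$ and $D\cdot C\leq2$, as required.

For the examples, let $Y$ be $\PP^3$, $\PP(1,1,1,2)$ or $\PP(1,1,2,3)$, and let
$L=\cO(k)$ with $k=3$, $4$ or $6$. Let $S\in|L|$ be smooth, and let
$h\colon S\to\PP^2$ be a birational morphism, with $H=h^*\cO(1)$. Dualizing
\eqref{kernel} gives
$$
0\to\cO_Y^3\to F\to\cO_S(-kK_S-H)\to0 .
$$
The $(-1)$-curves on $S$ have $H$-degree at most $2$, $3$ or $6$, respectively.
Hence $-kK_S-H$ is nef. Its anticanonical degree is at least three, so it is
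globally generated. Since $H^1(Y,\cO_Y)=0$, the bundle $F$ is globally generated,
and $h^0(F)\geq5$. The proof of Proposition \ref{construction} shows that
$c_3(F)=1$. Two general sections of $\cO_Y^3$ become dependent in $F$ along the
preimage of a line, so $c_1(F)c_2(F)=L|_S\cdot H=3k$. Thus $H^0(F)$ defines a
congruence of order one with $\delta=3k$. The same is true of its pullback by a
general linear map $V\to H^0(F)$, for any $n\geq4$.

By Kleiman's theorem, the base scheme of $\Lambda^3V$ on $Y$ is empty for
$n\geq5$, and is a finite reduced set of smooth points for $n=4$. Obtain $X$ by
blowing up these points and resolving the singular points of $Y$, which are
terminal. Since $-K_Y=\cO(k+1)$, the divisor $K_X+(1+\frac1k)D$ is
$\QQ$-linearly equivalent to an effective exceptional divisor. Therefore
$a\leq1+\frac1k<\frac32$. These congruences are of none of the types (a)--(d),
and their classes $3k-1$ are $8$, $11$ and $17$.
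\end{proof}

\begin{proof}[Proof of Theorem \ref{bounded}]
Let $q$ be arbitrary. Given Lemma \ref{adjoint}, we can use boundedness of Fano
varieties in the manner of Hacon and Jiang \cite{HJ}. Let $\Sigma$ and $\Sigma'$
be corresponding general fibers of $X\to T$ and $X'\to T$, of dimension $r\geq1$.
Choose $\Delta$ on $X$ as in the proof of Proposition \ref{model}. By
\eqref{discrepancy}, the pair $(\Sigma',\mu_*\Delta|_{\Sigma'})$ is
$\frac12$-log canonical. Its boundary is big, and its log canonical divisor is
$\mathbb R$-linearly trivial. By Birkar's theorem \cite[Corollary 1.2]{Birkar},
the projective varieties of dimension at most $q$ that carry such a boundary form
a bounded family. So the volume of $-K_{\Sigma'}$ is at most a constant $c(q)$.
Hence
$$
D^r\cdot\Sigma\leq\operatorname{vol}(D'|_{\Sigma'})
=a^{-r}\operatorname{vol}(-K_{\Sigma'})\leq c(q).
$$
This bounds the Pl\"ucker degree of the fiber, and \eqref{sweep} bounds the
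degree of the variety that it sweeps out.
\end{proof}

\end{document}
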